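# Mott Law for the Insulating Ground State of Dipolar Bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** A conductor absorbs radiation down to zero frequency, while an insulator does not. Disordered hard-core bosons with dipolar hopping in one dimension have been reported to form an "anti-Drude metal", with finite static conductivity and algebraic off-diagonal correlations. Here we determine rigorously the low-frequency response of this interacting model at strong disorder. The algebraic correlations are real and have exponent 3. The state is nevertheless insulating: its optical conductivity, averaged over frequencies up to $\omega$, vanishes as $\omega^{1+o(1)}$. For hopping $r^{-\alpha}$ in dimensions $d=1,2$, with $d+1/2<\alpha\le d+2$, matching upper and lower bounds give the exact conductivity exponent $2-(d+2)/\alpha$. For the dipolar plane it equals $2/3$.

---

Whether unfrustrated bosons can conduct at zero temperature without being superfluid is a long-standing question. Masella, Prokof'ev and Pupillo [1] proposed an example, a disordered chain of hard-core bosons with $r^{-3}$ hopping. Beyond the superfluid transition, their Monte Carlo data showed an algebraic tail of the one-body density matrix and, after analytic continuation, a finite conductivity at zero frequency. In this work we prove that at strong disorder the tail exists but the metal does not, and we find the exponent with which the conductivity vanishes.

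The nature of this phase has remained unsettled. Gupta *et al.* [2] simulated the transition for a range of hopping exponents and left the non-superfluid phase as an open question. Bosonization and the functional renormalization group instead give a Bose-glass fixed point that is insensitive to long-range hopping [3]. For short-range hopping, that approach predicts $\sigma\sim\omega^2$ [4].

For independent particles, Mott's resonant-pair argument has been adapted heuristically to power-law hopping [5]. Localization with such hopping is proved for one particle [6] and for a fixed number of particles [7]. A Mott-type upper bound is proved for the Anderson model [8], and absence of superfluidity for disordered bosons that map to free fermions [9]. None of these results covers the dipolar chain at finite density, where particles pass one another and the free-fermion mapping fails.

We consider hard-core bosons in a cube $\Lambda\subset\mathbb Z^d$ with open boundaries,

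$$H=-\sum_{x<y}t_{xy}\,(b_x^\dagger b_y+\mathrm{H.c.})+\sum_x\epsilon_xn_x,\qquad t_{xy}=\|x-y\|_2^{-\alpha}.\tag{1}$$

The $\epsilon_x$ are independent and uniform on $[-W,W]$, and $\mathbb E$ denotes their average. Brackets refer to the grand-canonical ground state $\Omega$, whose mean filling is $1/2$. The model of Ref. [1] has $d=1$ and $\alpha=3$.

The one-body density matrix is $\mathcal G(r)=|\Lambda|^{-1}\sum_x\mathbb E\langle b_x^\dagger b_{x+r}\rangle$. With the dipole moment $P=\sum_xx_1n_x$ and the current $i[H,P]$, Kubo's formula for the optical weight below $\omega$ reads

$$\mathcal S(\omega)=\int_0^\omega\sigma=\frac{\pi}{|\Lambda|}\,\mathbb E\sum_{0<E_m\le\omega}E_m\,|\langle m|P|\Omega\rangle|^2,\tag{2}$$

where the $E_m$ are excitation energies. The limit $\Lambda\to\mathbb Z^d$ is taken first. Upper bounds hold for the limit superior and lower bounds for the limit inferior. Set

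$$\theta=2-\frac{d+2}{\alpha}.$$

**Theorem.** *Let $\alpha>d$. There is a finite $W_0(d,\alpha)$ such that the following hold for every $W\ge W_0$, as $r\to\infty$ and $\omega\to0$.*

*(a) $cW^{-1}|r|^{-\alpha}\le\mathcal G(r)\le|r|^{-\alpha+o(1)}$, with $c>0$.*

*(b) If $\alpha>1+d/2$, then $\mathcal S(\omega)/\omega\le\omega^{\min(\theta,1)-o(1)}$.*

*(c) If $d\le2$ and $d+1/2<\alpha\le d+2$, then $\mathcal S(\omega)/\omega=\omega^{\theta+o(1)}$.*

Part (b) excludes both a finite static conductivity and a $\delta$-peak at zero frequency, for every $\alpha>3/2$ in one dimension. Since it bounds the disorder average, rare conducting samples cannot restore a metal. The restriction $\alpha>1+d/2$ is natural: otherwise the total optical weight, which is proportional to $\sum_rr_1^2t_{0r}\mathcal G(r)$, diverges by (a). Part (c) shows that the dipolar chain also violates the $\omega^2$ law of the short-range Bose glass.

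The exponent agrees with Mott's heuristic picture. Two sites with energies within $\omega$ of the chemical potential resonate at distances $r_\omega\sim\omega^{-1/\alpha}$. Such pairs have density $\omega^2r_\omega^d$ and dipole moment $r_\omega$, which suggests $\sigma\sim\omega^2r_\omega^{d+2}$.

The proof (see Methods) starts from the dimer representation and the Simon–Lieb inequality of Heeney, Lis, Ryan and Ueltschi [10]. Lemma 1 gives a two-sided form of their inequality and a four-point bound, both by the standard switching of alternating paths [11,12]. Multiscale analysis is due to Fröhlich and Spencer [13], and its use with correlation inequalities for quantum ground states goes back to Ref. [14].

Three further steps handle the present problem. An induction over the hopping range reaches all $\alpha>d$. Every low-lying charged excitation is shown to deposit a sizable charge on some single site, which gives a many-body substitute for the one-particle spectral averaging of Refs. [6,15]. Finally, the continuity equation bounds the absorption of resonant pairs from below.

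In summary, strongly disordered dipolar bosons form an insulator with $r^{-3}$ coherence and a linear onset of absorption in one dimension. The minimum of $\sigma$ at zero frequency seen in Ref. [1] is consistent with this law, but at strong disorder its value is zero. We have not estimated $W_0$ and do not claim that it lies below the values $W=4$ and $6$ at which $\sigma$ was simulated. A metal, if there is one, is confined to a bounded window of intermediate disorder.

## Methods

We measure distances in the maximum norm and take $W\ge1$. Constants $C,c>0$ depend only on $d$ and $\alpha$. A *system* is Eq. (1) on a finite rectangle, possibly with all hops beyond some range deleted.

For any fixed hopping graph the ground state is almost surely unique. Indeed, the Perron–Frobenius theorem applies in each number sector of each connected component, and a common shift of the component's energies removes ties between sectors. We subtract the ground-state energy from $H$ and define

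$$G(x,y;\tau)=\begin{cases}\langle b_xe^{-\tau H}b_y^\dagger\rangle,&\tau>0,\\ \langle b_y^\dagger e^{\tau H}b_x\rangle,&\tau<0.\end{cases}$$

This matrix is symmetric and positive semidefinite, with entries in $[0,1]$. A set in place of a site means a sum over that set. Thus $2G(I,J;\tau)\le G(I,I;\tau)+G(J,J;\tau)$, and $G(I,I;\tau)$ decreases with $|\tau|$ on each half-line. We also use

$$F(x,y)=\sup_\tau G(x,y;\tau),\quad \chi(x,y)=\int G(x,y;\tau)\,d\tau,\quad \ell(x)=\sum_y\chi(x,y),\quad \Sigma=\sum_x\ell(x).$$

The gap $\Delta$ is the lowest energy present in any of the vectors $b_x\Omega$ and $b_x^\dagger\Omega$.

### Worldline inequalities

Let $h$ be the one-body matrix, with $h_{xx}=\epsilon_x$ and $h_{xy}=-t_{xy}$.

**Lemma 1.** *For two such matrices $h,h'$ with nonnegative hoppings and unique ground states,*

$$|G-G'|(x,y;\tau)\le\sum_{u,v}\int G'(x,u;s)\,|h-h'|_{uv}\,G(v,y;\tau-s)\,ds.\tag{3}$$

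*For space-time points $p,p',q,q'$, time-ordered correlators obey*

$$\big|\langle b_pb_{p'}b_q^\dagger b_{q'}^\dagger\rangle-G(p,q)G(p',q')\big|\le G(p,q')G(p',q).\tag{4}$$

*Proof.* Divide a time circle of length $\beta$ into small steps $\delta$. Join $(v,m)$ to $(u,m+1)$ by an arc of weight $(1-\delta h)_{uv}\ge0$. Let $A$ be the weighted adjacency matrix, with rows labelled by the starting points of arcs.

The permanent $Z=\operatorname{per}(1+A)$ sums over families of disjoint closed worldlines. Its transfer matrix is $1-\delta H+O(\delta^2)$, with $H$ as in Eq. (1). Deleting row $p$ inserts $b_p$, and deleting column $q$ inserts $b_q^\dagger$. Write $Z(p;q)$ and $Z(pp';qq')$ for the resulting permanents. Each is a sum over matchings of rows to columns.

Superpose a matching from $Z(p;q)$ and one from $Z'$. The result consists of cycles, doubled edges, and one alternating path from row $p$ to column $q$. Exchanging the two matchings along this path is a bijection onto the terms of $Z'(p;q)Z$.

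Make the exchange one edge at a time, starting at $p$. The step at edge $(r,c)$ changes the weight by $\pm(A-A')_{rc}$ times the weight of the other edges, which form a term of $Z'(p;c)Z(r;q)$. This term and $(r,c)$ determine the original pair. Hence

$$|Z(p;q)Z'-Z'(p;q)Z|\le\sum_{r,c}Z'(p;c)\,|A-A'|_{rc}\,Z(r;q).$$

For four points, consider superpositions with two paths ending at $p,p',q,q'$. Let $U_1,U_2,U_3$ be their total weights for the pairings $(pq)(p'q')$, $(pq')(p'q)$ and $(pp')(qq')$. The two ends of a path are missing from the same matching exactly when one is a row and the other a column. Therefore

$$Z\,Z(pp';qq')=U_1+U_2,\quad Z(p;q)Z(p';q')=U_1+U_3,\quad Z(p;q')Z(p';q)=U_2+U_3,$$

and these three numbers satisfy the triangle inequalities.

Normalize, let $\delta\to0$, and then let $\beta\to\infty$. The last limit passes through the time integral because, in a fixed finite volume, thermal propagators decay exponentially for $|s|\le\beta/2$, uniformly in $\beta$. Coincident times follow by one-sided limits. ∎

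Integrating Eq. (3) gives $|\chi-\chi'|\le\chi'|h-h'|\chi$ entrywise. The roles of $h$ and $h'$ can always be exchanged.

### Charge of low-lying excitations

Call $z$ an *$(a,\delta)$-anchor* if $\langle n_z\rangle$ falls by at least $a/2$ when its site energy is raised from $\epsilon_z-2\delta/a$ to $\epsilon_z+2\delta/a$. The ground-state energy is concave in $\epsilon_z$, so $\langle n_z\rangle$ is nonincreasing, with values in $[0,1]$. The integral of this fall over $\epsilon_z$ is therefore at most $4\delta/a$, and

$$\mathbb P(z\text{ is an anchor}\mid\text{all other energies})\le4\delta/a^2.\tag{5}$$

For a system on $\Lambda$, put $w_T=T^{-1}\int_{-T}^TG(\Lambda,\Lambda;\tau)\,d\tau$.

**Lemma 2.** *Let $\psi$ be the normalized vector $e^{-sH}b_x^\dagger\Omega$, or its limit as $s\to\infty$. Let its mean energy be at most $\delta$, and put $\phi(z)=\langle\Omega,b_z\psi\rangle\ge0$. Then $\sum_z\phi(z)^2\ge1$. If $w_T(1+T\delta)\le1/a$, some $(a,\delta)$-anchor has $\phi(z)^2\ge a$. The same holds for holes.*

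*Proof.* The excess densities $q_z=\langle n_z\rangle_\psi-\langle n_z\rangle$ sum to one, and Eq. (4) gives $|q_z|\le\phi(z)^2$. This proves the first claim.

Next use the elementary bound

$$\frac1{1+TE}\le\frac{1-e^{-TE}}{TE}.\tag{6}$$

The Cauchy–Schwarz inequality with weight $1+TH$ then gives $(\sum_z\phi(z))^2\le w_T(1+T\delta)\le1/a$. Since $1\le(\max_zq_z)^{1/2}\sum_z\phi(z)$, some site has $q_z\ge a$.

Lower its energy by $v=2\delta/a$. The trial state $\psi$ shows that the new ground-state energy is at most $\delta-v(\langle n_z\rangle+a)$. It is also at least $-v\langle n_z\rangle_{\rm new}$. Hence $\langle n_z\rangle_{\rm new}\ge\langle n_z\rangle+a/2$. Particle–hole conjugation gives the statement for holes. ∎

The first claim, applied to a state of energy $\Delta$, and Eq. (6) imply

$$1/\Delta\le\Sigma\le(T+1/\Delta)\,w_T.\tag{7}$$

### Induction over the hopping range

Set $\gamma=(\alpha+d)/2$ and, for $k\ge0$,

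$$L_k=2^{k^2},\quad \rho_k=2^{-k}L_k,\quad T_k=2^{k^{3/2}}L_k^d,\quad m_k=(L_{k+1}/L_k)^d,\quad \kappa_k=e^{-2^{k/2}}.$$

The factors $m_k$, $2^{k^{3/2}}$ and $k^{Ck}$ are all $L_k^{o(1)}$, while $\kappa_k$ decays faster than any power of $L_k$.

A *$k$-cell* $I$ is a cube of the grid of spacing $L_k$, intersected with the system. Its *block* $B=B(I)$ is the union of $I$ and the neighboring cells. A superscript $B$ refers to the system on $B$ with hops longer than $\rho_k$ deleted. We use two properties of a cell:

- $I$ is *sealed* if $\chi^B(x,y)\le\kappa_k$ whenever $|x-y|\ge L_k/2$.
- $I$ is *good* if it is sealed, $\Sigma^B\le L_k^\gamma$, and $\Delta^B\ge1/T_k$. Otherwise it is *bad*.

Both depend only on the energies in $B$. In the full system define

$$R(I)=\max_y\sum_{x\in I}F(x,y),\qquad Y(I)=\sum_{x\in I}\max_{y\notin B}F(x,y),\qquad w(I)=\frac1{T_k}\int_{-T_k}^{T_k}G(I,I;\tau)\,d\tau,$$

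and let $\mathcal Z=R+Y+w$.

Apply Eq. (3) with $G'$ belonging to the isolated block, so that $G^B(x,y)=0$ for $y\notin B$. A short hop that leaves $B$ starts at distance at least $L_k/2$ from $I$. For $x$ in a sealed cell we thus get

$$|G-G^B|(x,y;\tau)\le C\rho_k^{-\alpha}\sum_Jc_{IJ}\int G^B(x,B;s)\,G(J,y;\tau-s)\,ds+CL_k^d\kappa_k.\tag{8}$$

Here $J$ runs over $k$-cells and $c_{IJ}=(1+|I-J|)^{-\alpha}$, with distance counted in cells. These weights are summable. Write $\bar R(I)=\sum_Jc_{IJ}R(J)$, and likewise for $w$ and $\mathcal Z$. With $e(x)=\sup_{y,\tau}|G-G^B|(x,y;\tau)$, a sealed cell obeys

$$Y(I)\le\sum_{x\in I}e(x)\le C\rho_k^{-\alpha}(\Sigma^B+1)(\bar R(I)+1).\tag{9}$$

**Lemma 3.** *For $W\ge W_0$, uniformly over systems and $k$-cells,*

$$\mathbb P(I\text{ bad})\le\frac1{16m_k},\qquad \mathbb P(I\text{ unsealed})\le u_k:=2^{3k^{3/2}}L_k^{d-\alpha},\tag{10}$$

$$\|\mathcal Z(I)\|_p:=(\mathbb E\,\mathcal Z(I)^p)^{1/p}\le(Cp)^{4k}\qquad(p\ge k\ge1).\tag{11}$$

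*For $k\ge2$, every system contained in a $k$-block satisfies*

$$\mathbb P(\Sigma>M)\le k^{Ck}\,T_k/M+Ce^{-k^3}.\tag{12}$$

*Proof.* We show that Eq. (10) at all levels below $k$ implies Eqs. (11) and (12) at level $k$. For $k$ above a threshold independent of $W$, it also implies Eq. (10) at level $k$. At the finitely many remaining levels, Eq. (10) holds for large $W$, because $\Delta^B\to\infty$ in probability and $\chi^B\le2/\Delta^B$.

*Step 1: moments.* Let $I$ be a $(j+1)$-cell, $j<k$, with $K$ bad subcells among its $j$-cells $J$. Put $\delta_j=L_j^\gamma\rho_j^{-\alpha}$. A given site $y$ lies in at most $3^d$ blocks, so Eq. (9) gives

$$R(I)+Y(I)\le2(K+3^d)\max_J\mathcal Z(J)+C\delta_j\sum_J(\bar R(J)+1).$$

For $w$, use $G(I,I)\le G(I_{\rm bad},I_{\rm bad})+2\sum_{J\text{ good}}G(J,I)$. The first term contributes at most $K^2\max_Jw(J)$. In the second we insert Eq. (8). By monotonicity, the integral of $G(J',J'';\tau)$ over any time window of length $2T_{j+1}$ is at most $T_{j+1}[w(J')+w(J'')]$. Thus

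$$w(I)\le K^2\max_Jw(J)+\frac2{T_{j+1}}\sum_{J\text{ good}}\Sigma^{B(J)}+C\delta_jm_j\sum_J(\bar w(J)+1).$$

For a good cell, Eq. (7) gives $\Sigma^B\le2\cdot3^dT_j\sum_{J'\subset B}w^B(J')$. Moreover $m_jT_j\le T_{j+1}$, and $\delta_jm_j^2$ is bounded in $j$.

Let $z_j(p)$ be the supremum of $1+\|\mathcal Z\|_p$ over all $j$-cells of all systems, block systems included. The last two displays give

$$\|\mathcal Z(I)\|_p\le C\,\big\|(K+1)^2\max_J\mathcal Z(J)\big\|_p+Cz_j(p).$$

The subcells split into $3^d$ classes with disjoint blocks. In each class the number of bad cells is a sum of independent indicators with mean at most one. Hence $\|K\|_r\le Cr$.

Now fix $p\ge k$ and put $p_j=pk/j$, with $p_0=\infty$. Hölder's inequality gives

$$z_{j+1}(p_{j+1})\le C(pk)^2\,m_j^{1/p_j}\,z_j(p_j).$$

Since $m_j^{1/p_j}\le4^d$ and $z_0(\infty)\le C$, iteration proves Eq. (11).

*Step 2: gap.* Take $p=k^3$. A system inside a $k$-block then has $w_{T_k}\le\mathsf h:=k^{Ck}$, except with probability $Ce^{-k^3}$. If also $\Delta\le\delta\le1/T_k$, Lemma 2 supplies a $(1/2\mathsf h,\delta)$-anchor. By Eq. (5),

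$$\mathbb P(\Delta\le\delta)\le C\mathsf h^2L_k^d\,\delta+Ce^{-k^3}.\tag{13}$$

Equation (12) is trivial for $M\le2\mathsf hT_k$. For larger $M$ it follows from Eqs. (7) and (13) with $\delta=2\mathsf h/M$. Equations (12) and (13) also show that the last two conditions for goodness fail with probability $o(1/m_k)$. It remains to control sealing.

*Step 3: sealing.* Write $k=j+1$. Let $B$ be a $k$-block system, and let primes refer to the same sites with the range reduced to $\rho_j$. Suppose that $\Sigma'\le\rho_j^\alpha/2$, and that no two unsealed $j$-cells of the primed system have disjoint blocks. By Eq. (12) and independence, this fails with probability at most $u_k/2+Cm_j^2u_j^2\le u_k$ for large $k$.

The unsealed cells now lie in a set of diameter at most $3L_j$. For $x$ in a sealed cell and $y$ outside its block, Eq. (3) gives

$$\chi'(x,y)\le CL_j^d\kappa_j\max_{|v-x|\le3L_j}\chi'(v,y),$$

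with a prefactor below $1/2$. If $|x-y|\ge\rho_k=2^jL_j$, one of the two points is at least $(2^j-3)L_j/2$ from the unsealed set. Iterating $2^j/8$ times from that point gives $\chi'(x,y)\le\rho_j^\alpha\,2^{-2^j/8}$.

Restore the hops with lengths in $(\rho_j,\rho_k]$. Then

$$\chi^B(x,y)\le\chi'(x,y)+\rho_j^{-\alpha}\sum_{|u-v|\le\rho_k}\chi'(x,u)\,\chi^B(v,y).$$

Summing gives $\Sigma^B\le2\Sigma'$. For fixed $y$, the tail $S(r)=\sum_{|x-y|\ge r}\chi^B(x,y)$ obeys

$$S(r)\le\tfrac12S(r-2\rho_k)+L_k^C\,2^{-2^j/8}\qquad(r\ge2\rho_k).$$

After $2^{j-1}$ iterations we obtain $S(L_k/2)\le\kappa_k$ for large $k$. The cell is sealed, which completes the induction. ∎

To use these estimates, define

$$\xi_I=\min\{1,\rho_k^{-\alpha}(\Sigma^B+1)\}$$

for a sealed cell, and $\xi_I=1$ otherwise. This variable depends only on the energies in $B(I)$.

Given a large parameter $\mathsf L$, we use the customary notation $U\prec V$ for stochastic domination: for all $\eta,D>0$, one has $U\le\mathsf L^\eta V$ outside an event of probability $O(\mathsf L^{-D})$. Exceptional events are then negligible in averages of polynomially bounded quantities. If $L_k$ is at most a fixed power of $\mathsf L$, Eqs. (9)–(12) with $p=(\ln\mathsf L)^2$ give

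$$\mathcal Z(I),\bar R(I)\prec1,\qquad Y(I)\prec\xi_I,\qquad \mathbb E\,\xi_I\le L_k^{d-\alpha+o(1)}.\tag{14}$$

Say that a cell *avoids* $z$ if its block does not contain $z$. Its $\xi$ is then independent of $\epsilon_z$. The sites outside the $k$-block around $z$ are partitioned by the maximal cells of levels $j\ge k$ that avoid $z$. There are at most $3^dm_j$ of these at level $j$, all within $2L_{j+1}$ of $z$. The same construction applies to a pair of sites.

### Off-diagonal correlations

We prove (a). Choose $k$ with $10L_k\le|r|<10L_{k+1}$. Then $\sum_{x\in I}\langle b_x^\dagger b_{x+r}\rangle\le Y(I)$, and Eq. (14) gives the upper bound.

For the lower bound, let $O=b_x^\dagger b_y+\mathrm{H.c.}$ and $t=t_{xy}$. Let $\Omega_0$ be the nonnegative ground state with this bond removed. By concavity, the energy gained on restoring the bond is at most $t\langle O\rangle$. For $0\le\vartheta\le1$, the trial state $(1+\vartheta O)\Omega_0$ gains at least $(2t\vartheta\langle O^2\rangle_0-CW\vartheta^2)/4$ whenever this is positive. Optimizing over $\vartheta$,

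$$\langle O\rangle\ge c\,t\,\langle O^2\rangle_0^2/W.$$

Now $\langle O^2\rangle_0$ is the probability that $n_x\ne n_y$. In a ground state, $0\le\langle b_x^\dagger[H,b_x]\rangle\le C-\epsilon_x\langle n_x\rangle$, and similarly for holes. For large $W$ it follows that $\langle O^2\rangle_0\ge1/2$ when $\epsilon_x>W/2$ and $\epsilon_y<-W/2$. This event has probability $1/16$, which proves (a).

### Upper bound on the conductivity

Define

$$\Pi(\tau)=|\Lambda|^{-1}\,\mathbb E\big[\langle Pe^{-\tau H}P\rangle-\langle P\rangle^2\big]=\int e^{-\tau E}\,\nu(dE).$$

Then $\mathcal S(\omega)=\pi\int_0^\omega E\,\nu(dE)\le\pi e\,\omega\,\Pi(1/\omega)$. Connected density correlations sum to zero over either site, by number conservation. Together with Eq. (4), this gives

$$\Pi(\tau)\le\frac1{2|\Lambda|}\sum_{x,y}|x-y|^2\;\mathbb E\,G(x,y;\tau)G(x,y;-\tau).\tag{15}$$

Let $D_k$ be the sum of $|\Lambda|^{-1}\mathbb E\,G(x,y;\tau)G(x,y;-\tau)$ over pairs with $10L_k\le|x-y|<10L_{k+1}$.

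*Distant pairs.* The $k$-cells $I\ni x$ and $J\ni y$ have disjoint blocks. Their contribution is at most $Y(I)Y(J)\prec\xi_I\xi_J$, and $\xi_I,\xi_J$ are independent. Hence, for all $\tau$,

$$D_k\le L_k^{d-2\alpha+o(1)}.\tag{16}$$

In particular, $\nu$ has bounded total mass when $\alpha>1+d/2$.

*Close pairs.* For large $\tau$ and $L_k^\alpha\le\tau$, we claim that

$$D_k\le\tau^{-1+o(1)}L_k^{d-\alpha}.\tag{17}$$

Take $\mathsf L=\tau$, and let $n$ be the largest level with $T_n\le\tau$, so that $L_n^d=\tau^{1-o(1)}$. Put $g(x)=\max_\pm G(x,x;\pm\tau)$. The product in Eq. (15) is at most $g(x)g(y)$.

The sum of $g$ over an $n$-cell $I$ is at most $w(I)\prec1$. Pairs with $|x-y|<10$ therefore contribute at most $\tau^{-1+o(1)}$ to $\Pi$. For a $k$-cell $J$ we have the stronger bound

$$\sum_{y\in J}g(y)\prec\xi_J.\tag{18}$$

If $\xi_J=1$, this is the preceding estimate. Otherwise it follows from Eq. (9) and $\sum_yg^{B(J)}(y)\le\Sigma^{B(J)}/\tau$.

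Fix an $n$-cell $I$ with block $B$, and sum over $x\in I$. By the same two cases, $\sum_{x\in I}(g-g^B)_+(x)\prec\xi_I$. Replacing $g(x)$ by $g^B(x)$ thus costs at most $\tau^{o(1)}L_n^{d-\alpha}$ on average. Sites with $g^B(x)<\tau^{-3}$ cost at most $\tau^{-2+o(1)}$. Both costs are at most $\tau^{o(1)}L_k^{d-\alpha}$.

For the other sites, apply Lemma 2 in $B$ with $s=\tau/2$. Since $\ln G^B(x,x;\pm\tau)$ is convex in $\tau$, the state $\psi$ has energy at most $\delta=3\ln\tau/\tau$. We may take $a=\tau^{-\eta}$ for any fixed $\eta>0$, because $w_{T_n}(1+T_n\delta)\prec1$. The inequality $\phi(z)^2\ge a$ then yields

$$g^B(x)\le a^{-1}\sum_{z\text{ anchor in }B}F^B(x,z).$$

For a given $z$, split the sum of $F^B(x,z)g(y)$ over our pairs into two parts.

- If $|x-z|\ge5L_k$, use $\sum_yg(y)\prec1$. Cover these $x$ by the maximal cells of the system $B$ that avoid $z$, and apply Eq. (14) to each.
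- If $|x-z|<5L_k$, use $\sum_xF^B(x,z)\prec1$. Here $5L_k<|y-z|<15L_{k+1}$, so $y$ lies in one of $Cm_k$ cells of level $k$ that avoid $z$. Apply Eq. (18).

Both parts are $\prec$ a sum of variables $\xi$ that is independent of $\epsilon_z$ and has mean at most $\tau^{o(1)}L_k^{d-\alpha}$. We can therefore average over $\epsilon_z$ first, using Eq. (5). The anchors contribute at most

$$CL_n^d\,\delta\,a^{-3}\,\tau^{o(1)}L_k^{d-\alpha}\le\tau^{3\eta+o(1)}L_k^{d-\alpha}$$

per $n$-cell. Dividing by $L_n^d$ and letting $\eta\to0$ proves Eq. (17).

Combining the two ranges,

$$\Pi(\tau)\le\tau^{-1+o(1)}\sum_{L_k^\alpha\le\tau}L_k^{d+2-\alpha}+\sum_{L_k^\alpha>\tau}L_k^{d+2-2\alpha+o(1)}\le\tau^{-\min(\theta,1)+o(1)}.\tag{19}$$

This proves (b).

### Lower bound on the conductivity

Assume the hypotheses of (c). Fix a small $\eta>0$. For large $k$ put $\mathsf L=L=L_k$ and $\tau=L^{\alpha-\eta}$, so that $\tau\ge L^\gamma$.

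*Step 1: tuning one site.* Let $x$ lie in a $k$-cell with block $B$. For constants $C_1,c_1$ fixed below, let $\mathcal E_x^\pm$ be the event

$$\Sigma^B\le C_1\tau,\qquad G^B(x,x;\pm2\tau)\ge c_1.$$

Let $\pi_x^\pm$ be its probability given all energies except $\epsilon_x$. We claim that, for each sign,

$$\mathbb P\Big(\pi_x^\pm\ge\frac1{32W\tau}\Big)\ge\frac14.\tag{20}$$

The cells containing $x$ at levels $2,\dots,k$ are all good with probability at least $7/8$. So, with probability at least $1/2$ over the other energies, they are all good at some reference value $\epsilon_x=\epsilon^*\in[W/2,W]$. Fix such energies, and work first at $\epsilon^*$.

Let $\ell_j$ be the function $\ell$ of the $j$-block system around $x$, and put $\lambda_j=\sum_{0<|u-x|\le\rho_j}t_{xu}\ell_j(u)$. These sites $u$ are at least $L_j/2$ from any short hop that leaves the block. Equation (3) therefore gives $\ell_{j+1}(u)\le(1+\zeta_j)\ell_j(u)+C\zeta_j$, with $\zeta_j=\rho_j^{-\alpha}L_{j+1}^\gamma$. The sites beyond $\rho_j$ add at most $\zeta_j$ to $\lambda_{j+1}$, so

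$$\lambda_{j+1}\le(1+\zeta_j)\lambda_j+C\zeta_j.$$

Since $\sum_j\zeta_j<\infty$ and $\lambda_2\le L_2^\gamma$, we get $\lambda_k\le C$.

For the rest of this step all quantities refer to $B$. Let $\chi^\circ$ be the susceptibility with $x$ decoupled, so that $\chi^\circ(x,x)=1/|\epsilon_x|$. The number $\Gamma=\sum_{u,v\ne x}t_{xu}\chi^\circ(u,v)t_{vx}$ does not depend on $\epsilon_x$. At $\epsilon^*$, Eq. (3) in its two orders gives

$$\ell(x)\le(1+\lambda_k)/\epsilon^*\le C/W,\qquad \Gamma\le\lambda_k+\ell(x)\Gamma.$$

After increasing $W_0$ if necessary, $\Gamma\le2\lambda_k<W-1$.

Now vary $\epsilon=\epsilon_x$, omitting the null set where the ground state is degenerate, and write $\chi_\epsilon=\chi(x,x)$. Equation (3) gives

$$|\epsilon|\chi_\epsilon\le1+\Gamma\chi_\epsilon,\qquad |1/\chi_\epsilon-1/\chi_{\epsilon'}|\le|\epsilon-\epsilon'|,\tag{21}$$

$$\ell_\epsilon(x)\le\ell_{\epsilon^*}(x)\,(1+|\epsilon-\epsilon^*|\chi_\epsilon),\qquad \Sigma_\epsilon\le\Sigma_{\epsilon^*}+|\epsilon-\epsilon^*|\,\ell_{\epsilon^*}(x)\,\ell_\epsilon(x).\tag{22}$$

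Applied to $\langle n_z\rangle=G(z,z;0^-)$, it also shows that the particle number obeys $|N_\epsilon-N_{\epsilon'}|\le|\epsilon-\epsilon'|\,\ell_\epsilon(x)$.

If $\chi_\epsilon$ were bounded, the integer $N_\epsilon$ would be locally Lipschitz and hence constant. But it drops by one between $\epsilon=-\infty$ and $\epsilon=+\infty$. Thus $\inf_\epsilon1/\chi_\epsilon=0$, whereas $1/\chi_\epsilon\ge1$ for $|\epsilon|\ge\Gamma+1$. By Eq. (21), the set where $4\tau\le\chi_\epsilon\le8\tau$ lies in $[-W,W]$ and has measure at least $1/8\tau$.

On this set Eq. (22) gives $\Sigma\le C_1\tau$, so $1/\Delta\le C_1\tau$ by Eq. (7). The function $G(x,x;s)+G(x,x;-s)$, for $s>0$, is at most one, has integral $\chi_\epsilon\ge4\tau$, and decays at rate at least $\Delta$. Its value at $s=2\tau$ is therefore at least $2/C_1$. So $\mathcal E_x^+$ or $\mathcal E_x^-$ occurs, with $c_1=1/C_1$. Reversing the signs of all energies exchanges the two events, and Eq. (20) follows.

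*Step 2: selecting pairs.* Take $k$-cells $I$ and $J=I+20Le_1$ inside $\Lambda$. Take $x\in I$ and $y\in J$ at least $L/4$ from the boundaries of their cells. Choose $j_0$ with $L_{j_0}=L^{\eta/2d+o(1)}$, and call the $j_0$-blocks around $x$ and $y$ the *cores*. Partition all other sites into maximal cells that avoid both points.

By Eq. (14) and Markov's inequality, with probability $1-o(1)$ the sum of $\xi$ over the level-$j$ cells of this partition is at most $L_j^{d-\alpha+\eta}$ for every $j\ge j_0$. This event is independent of $\epsilon_x$ and $\epsilon_y$. The variables $\pi_x^+$ and $\pi_y^-$ are independent of each other. By Eq. (20), the event occurs together with $\mathcal E_x^+\cap\mathcal E_y^-$ with probability at least $c/(W\tau)^2$.

We also require $I$ and $J$ to be sealed. At most $C$ sites of a cell can satisfy $\mathcal E^\pm$, since each contributes at least $2c_1\tau$ to $\Sigma^B\le C_1\tau$. By Eqs. (10) and (12), the requirement removes on average at most $L^{d-\alpha+o(1)}L^d/\tau$ pairs from $I\times J$. This is negligible compared with $L^{2d}/(W\tau)^2$.

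Put $f(z)=F(z,x)+F(z,y)$, and discard the exceptional events in Eq. (14), taking $\mathsf L=L_j$ for the cells of level $j$. There remain on average at least $c|\Lambda|L^d/(W\tau)^2$ *selected* pairs. Each satisfies $\mathcal E_x^+\cap\mathcal E_y^-$ and

$$\sum_{z\text{ at level }j}f(z)\le L_j^{d-\alpha+2\eta},\qquad \sum_zf(z)\le L^{o(1)},\qquad \sum_{z\in I\cup J}e(z)\le L^{-\eta+o(1)}.\tag{23}$$

These bounds have four consequences:

- $G(x,x;s)$ and $G(y,y;-s)$ are at least $c_1/2$ for $\tau\le s\le2\tau$.
- $F(u,v)\le L^{-\eta+o(1)}$ for $u\in I$ and $v\in J$.
- The sum of $f$ outside the cores is at most $L^{-c\eta}$.
- Sites outside $I\cup J$ have level at least $k-1$, so their $f$ sums to at most $L^{d-\alpha+3\eta}$.

*Step 3: charge transfer.* For a selected pair, let

$$\Phi_z(s)=\langle n_ze^{-sH}b_x^\dagger b_y\rangle-\langle n_z\rangle\langle b_x^\dagger b_y\rangle.$$

Then $\sum_z\Phi_z=0$, and Eq. (4) gives $|\Phi_z|\le F(z,x)F(z,y)$. Let $Q$ be a cube centered at $x$ with integer radius $r_0\in[5L,10L]$, and put $\Phi_Q=\sum_{z\in Q}\Phi_z$. The continuity equation reads

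$$-\frac{d\Phi_Q}{ds}=\sum_{v\in Q,\;u\notin Q}t_{uv}\,(M_{uv}-M_{vu}),\qquad M_{uv}=\langle b_u^\dagger b_ve^{-sH}b_x^\dagger b_y\rangle\ge0.\tag{24}$$

By Eq. (4),

$$|M_{uv}-G(u,v;0)G(x,y;0)|\le F(v,x)F(u,y),\tag{25}$$

and hence $|M_{uv}-M_{vu}|\le f(u)f(v)$. For $\tau\le s\le2\tau$ we divide the bonds in Eq. (24) into three classes.

First, there are at most $L^{\eta+o(1)}$ bonds between the two cores, each of strength comparable to $L^{-\alpha}$. Each has $M_{vu}\le L^{-2\eta+o(1)}$, by Eq. (25). Among the positive terms we keep only

$$M_{yx}\ge G(x,x;s)G(y,y;-s)-G(x,y;0)^2\ge c,$$

which follows from Eq. (4). This class contributes at least $cL^{-\alpha}$.

Second, the other bonds of length at least $L$ have an end outside the cores. They contribute at most $L^{-\alpha-c\eta+o(1)}$ in absolute value.

Third, shorter bonds have both ends in the shell $4L\le|z-x|\le11L$, which lies outside $I\cup J$. Put $\mu(z)=\big||z-x|-r_0-\tfrac12\big|$. A bond leaving $Q$ has $t_{uv}\le[\mu(u)\mu(v)]^{-\alpha/2}$. This class is therefore bounded by the square of $\sum_{\rm shell}f\mu^{-\alpha/2}$. The average of that sum over $r_0$ is at most $L^{d-\alpha+3\eta-\min(1,\alpha/2)+o(1)}$. Since $d\le2$ and $\alpha>d$, we have $2d<\alpha+\min(2,\alpha)$. For small $\eta$, some $r_0$ thus makes this class $o(L^{-\alpha})$, for all $s$ at once.

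With this $r_0$, integration of Eq. (24) gives

$$\Phi_Q(\tau)-\Phi_Q(2\tau)\ge c\,\tau L^{-\alpha}=cL^{-\eta}.$$

To pass to the dipole moment, write

$$\sum_zz_1\Phi_z=(x_1-y_1)\Phi_Q+\sum_{z\in Q}(z_1-x_1)\Phi_z+\sum_{z\notin Q}(z_1-y_1)\Phi_z.$$

In the last two sums, the sites of $I\cup J$ contribute at most $L^{-\eta+o(1)}(L_{j_0}+L^{1-c\eta})=o(L^{1-\eta})$. The other sites contribute at most $C\sum_{j\ge k-1}L_{j+1}L_j^{2(d-\alpha+2\eta)}$. This is $o(1)$ for small $\eta$, because $\alpha>d+1/2$.

With $V=(e^{-\tau H}-e^{-2\tau H})P\Omega$, every selected pair therefore satisfies

$$|\langle V,b_x^\dagger b_y\Omega\rangle|\ge c\,\tau L^{1-\alpha}.\tag{26}$$

*Step 4: adding the pairs.* The vector $V$ is orthogonal to $\Omega$. Project the vectors $b_x^\dagger b_y\Omega$ of the selected pairs onto the complement of $\Omega$. By Eq. (25) at $s\to0^+$, their Gram matrix has entries bounded by $F(x,x')F(y,y')$. By Eq. (23), its absolute row sums, and hence its norm, are at most $L^{o(1)}$. Thus

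$$\|V\|^2\ge L^{-o(1)}\sum_{\rm selected}|\langle V,b_x^\dagger b_y\Omega\rangle|^2.$$

Since $\mathbb E\|V\|^2\le|\Lambda|\,\Pi(2\tau)$, Eq. (26) and the count of selected pairs give

$$\Pi(2\tau)\ge W^{-2}L^{d+2-2\alpha-o(1)}.$$

The function $\Pi$ is decreasing, $L_{k+1}=L_k^{1+o(1)}$, and $\eta$ is arbitrarily small. Together with Eq. (19), this proves $\Pi(\tau)=\tau^{-\theta+o(1)}$ as $\tau\to\infty$, where $0<\theta\le1$.

Finally, fix $\eta>0$ again. Energies below $\tau^{-1-\eta}$ contribute at most $e\,\Pi(\tau^{1+\eta})=o(\Pi(\tau))$ to $\Pi(\tau)$. Energies above $\tau^{-1+\eta}$ contribute at most $Ce^{-\tau^\eta}$. The interval between them therefore has $\nu$-mass at least $\Pi(\tau)/2$, and

$$\mathcal S(\tau^{-1+\eta})\ge\tau^{-1-\eta-\theta-o(1)}.$$

Letting $\eta\to0$ gives $\mathcal S(\omega)\ge\omega^{1+\theta+o(1)}$. With (b), this proves (c). ∎
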